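# Gross–Pitaevskii and thermodynamic limits for a class of stochastic ergodic control problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $N$-particle ergodic control problem whose optimal process is the ground-state diffusion of a repulsive Bose gas in three dimensions. In the Gross–Pitaevskii limit, we prove that the path law of finitely many particles converges in relative entropy to that of independent diffusions. This answers a question of Albeverio, De Vecchi, Romano and Ugolini. The entropy of $k$ trajectories on $[0,T]$ is asymptotic to $\sigma Tk^2/N$ for $k\gg N^{3/7}$, with $\sigma>0$ explicit. Chaos in entropy or total variation holds if and only if $k=o(\sqrt N)$. In the thermodynamic limit, we prove that a tagged particle diffuses at every density. At low density its self-diffusion coefficient tends to the free value, uniformly in the volume.

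## 1. Introduction

Consider $N$ particles in $\mathbb R^3$, or in a three-dimensional torus, which follow the controlled equations
$$dX^i_t=A^i(X_t)\,dt+\sqrt2\,dW^i_t, \tag{1.1}$$
with the ergodic cost
$$\limsup_{T\to\infty}\frac1T\int_0^T\mathbb E\Big[\sum_i\Big(\frac{|A^i(X_t)|^2}4+V(X^i_t)\Big)+\sum_{i<j}v_M(X^i_t-X^j_t)\Big]dt. \tag{1.2}$$
Here $V$ is a trap, $v_M(x)=M^2v(Mx)$ with $v\ge0$ of short range, and $M$ measures the number of particles per unit volume. The optimal feedback is $A^i=2\nabla_i\log\Psi$ (see [1]), where $\Psi>0$ is the normalized ground state of
$$H_N=\sum_i(-\Delta_i+V(x_i))+\sum_{i<j}v_M(x_i-x_j).$$
The optimal process is thus Nelson's diffusion for a Bose gas. We describe the trajectories of its particles in the Gross–Pitaevskii limit, where $M=N\to\infty$, and in the thermodynamic limit, where $M$ is fixed and the volume is arbitrary.

For regular mean-field costs, Albeverio, De Vecchi, Romano and Ugolini [1] proved that the law of $k$ trajectories converges in relative entropy to a product law. Intermediate scalings are treated in [2]. For regular mean-field diffusions the sharp rate is $k^2/N^2$ [5, 11]. The proofs in [1, 2] show that the entropy per particle of the whole system vanishes. This is false in the Gross–Pitaevskii limit, where a fixed fraction of the control cost is spent in close encounters [15, 20]. In that limit one knows convergence of a stopped process [20] and weak convergence [3]; see [6] for a recent account. Whether the entropy of a fixed number of trajectories tends to zero is left open in [1, Section 8.2].

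Tagged particles in large classical systems are well understood [8, 9, 24]. The known lower bounds on their diffusion use the local Gibbs structure of the invariant measure, and no such structure is available for $\Psi^2$. For the Bose gas, the self-diffusion coefficient is the inverse effective mass of an impurity. The many-body results on impurities known to us concern scaling limits [12, 21]. Condensation in the thermodynamic limit was recently proved in [23]. We do not use it, but our local exclusion, insertion, tilting and bridge estimates have counterparts there.

Our method rests on two facts. First, up to a small error, the optimal control is a one-body drift plus explicit pair repulsions. Second, the process is Gibbsian on path space. Resampling a particle for a short time then shows that its encounters cannot be detected from the other trajectories. Exchanging the endpoints of two paths gives a local Poincaré inequality.

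We prove three results. Theorem 7 computes the entropy of $k$ trajectories, for all $k$ and all time horizons, in both regimes. Corollary 8 answers the question of [1] and identifies $\sqrt N$ as the exact threshold for strong chaos. Theorem 11 shows that the self-diffusion coefficient is positive at every density and tends to one in the dilute limit, uniformly in the volume.

Section 2 fixes the hypotheses. Section 3 gives a priori bounds, and Section 4 describes the optimal control. Convergence on path space is proved in Section 5, and self-diffusion is treated in Section 6.

## 2. The setting and the hypotheses

We always assume Hypothesis $v$, together with either GP or TL.

* **Hypothesis $v$.** The function $v\ge0$ is smooth, radial and compactly supported, and $v(0)>0$.
* **Hypothesis GP.** The space is $\Lambda=\mathbb R^3$ and $M=N$. The trap $V\ge0$ is smooth, and for some $\kappa>0$ it satisfies $V\ge c|x|^\kappa-C$ and $V+|\nabla V|+|\nabla^2V|\le C(1+|x|)^\kappa$.
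* **Hypothesis TL.** The space $\Lambda$ is the torus of side $L\ge L_0(v)$, $V=0$, and $M=N/L^3\ge1$.

Constants $c,C>0$ never depend on $N,M,L,k,T$. They may depend on $v$, on $V$, and on Lebesgue exponents. Under TL, limits as $M\to\infty$ are uniform in $L$.

Let $f$ solve $\Delta f=\frac12vf$ with $f\to1$ at infinity. Then $c\le f<1$, and $f=1-a/|x|$ outside a ball, where $a>0$ is the scattering length. Moreover
$$8\pi a=\int(2|\nabla f|^2+vf^2),$$
and $f$ minimizes this functional.

Let $\phi>0$ be the normalized minimizer of $\int(|\nabla\phi|^2+V\phi^2+4\pi a\frac NM\phi^4)$, and let $e_{\rm GP}$ be the minimum. Put
$$\varrho=\frac NM\phi^2,\qquad\bar\varrho=\int\varrho\,\phi^2,\qquad\sigma=\bar\varrho\int|\nabla f|^2 .$$
Then
$$(-\Delta+V+8\pi a\varrho)\phi=(e_{\rm GP}+4\pi a\bar\varrho)\phi. \tag{2.1}$$
Under TL we have $\varrho=1$ and $e_{\rm GP}=4\pi a$. Under GP, $\phi$ decays faster than any power. Harnack's inequality and Schauder estimates on balls of radius $(1+|x|)^{-\kappa/2}$ give
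$$|\nabla^j\phi|\le C(1+|x|)^{j\kappa/2}\phi,\qquad j=1,2. \tag{2.2}$$

Let $E_j$ be the ground state energy of $j$ labelled particles with the potentials $V$ and $v_M$; it equals the bosonic one. Let $P_i$ be the projection onto $\phi$ in the variable $x_i$, and put $R_i=1-P_i$. We use two published results.

**Proposition 1.**

1. (Dyson; [16, Theorem 2.2].) Under TL and for large $M$, $E_N/N\le4\pi a+CM^{-2/3}$.
2. ([7, 22].) Under GP, $|E_N-Ne_{\rm GP}|\le C$ and $\|R_1\Psi\|^2\le C/N$.

Let $\mathbb P_N$ be the law of the stationary optimal process, defined for all real times. We write $\mathbb E$ for its expectation and $\|\cdot\|_q$ for the norm of $L^q(\mathbb P_N)$. Functions of $x_1,\dots,x_N$ are evaluated at time zero. Let $\mathbb P_0$ be the stationary diffusion with drift $2\nabla\log\phi$.

Let $p_t$ be the kernel of $e^{t\Delta}$, and let $\mathsf W$ be the corresponding Wiener measure with Lebesgue initial distribution. By the Feynman–Kac formula, the density of $\mathbb P_N$ on $[0,t]$ with respect to $\mathsf W^{\otimes N}$ is
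$$e^{tE_N}\Psi(\omega_0)\Psi(\omega_t)\exp\Big(-\int_0^t\Big[\sum_iV(\omega^i_s)+\sum_{i<j}v_M(\omega^i_s-\omega^j_s)\Big]ds\Big). \tag{2.3}$$

**Remark 2.** Hypothesis GP is the scaling $\beta=1$ of [1, Section 8], up to constant factors in the cost and a factor $N/(N-1)$ in $v$. Under TL, a change of scale gives the gas with the fixed potential $v$ at density $\rho=M^{-2}$. A gas of any other density reduces to $M=1$ by rescaling $v$.

## 3. A priori bounds on the optimal process

Put $w=L^{-3}$ under TL. Under GP put $w(x)=(1+|x|)^{-s}$, with $s$ fixed as large as we need.

**Theorem 3.** Let $1\le m\le N$ and $0<t\le1$. For every function $\Gamma\ge0$ of $m$ paths on $[0,t]$,
$$\mathbb E\sum_{j_2,\dots,j_m}\Gamma(X^1,X^{j_2},\dots,X^{j_m})\le C^m\,m!\,M^{m-1}\int w(\omega^1_0)\,\Gamma\,d\mathsf W^{\otimes m}, \tag{3.1}$$
where the sum is over distinct indices different from $1$. Under GP, the density of $m$ paths is also bounded by $C^m\prod_iw(\omega^i_0)$.

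### 3.1. Some preliminary results

In this subsection we assume TL. Put
$$U_i=\sum_{j\ne i}v_M(x_i-x_j),\qquad\vartheta(x)=e^{-\operatorname{dist}(x,0)},\qquad S=\sum_i\vartheta(x_i).$$
The first lemma is a local exclusion inequality of the type used in [18, 23].

**Lemma 4.** We have $E_N\ge cN$. For $K\ge1$ and real $h\in H^1(\Lambda^N)$,
$$\sum_i\int\vartheta(x_i)\big(|\nabla_ih|^2+U_ih^2\big)\ge cK\int(S-CKM)h^2. \tag{3.2}$$

*Proof.* Choose $r_0\le1$ such that $v\ge c$ on the ball of radius $4r_0$. Let $Q$ be a cube of side $l\ge r_0/M$, let $y\in Q$, and put $B=Q\cap B(y,r_0/M)$. For $h\in H^1(Q)$ with mean $\bar h$, put $\mathcal E=\int_Q(|\nabla h|^2+v_M(x-y)h^2)$. Sobolev's inequality gives
$$|B|\bar h^2\le2\int_Bh^2+2|B|^{2/3}\|h-\bar h\|_{L^6}^2\le CM^{-2}\mathcal E .$$
Since $|B|\ge cM^{-3}$, Poincaré's inequality yields
$$\mathcal E\ge\frac c{Ml^3}\int_Qh^2. \tag{3.3}$$

Suppose first that $l=(KM)^{-1/3}\ge r_0/M$. Tile $\Lambda$ by cubes of side between $l$ and $2l$. Apply (3.3) in the variable $x_i$ on each cube that contains another particle. The particles that are alone in their cubes contribute at most $Cl^{-3}=CKM$ to $S$. This proves (3.2).

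Otherwise $K>M^2$, and we use cubes of side between $r_0/M$ and $2r_0/M$. If the cube of $x_i$ contains at least $1+K/M^2$ particles, then $U_i\ge cK$. The other cubes contribute at most $CKM$ to $S$, so (3.2) follows again.

Finally take $l=(2/M)^{1/3}$. There are at most $N/2$ cubes, so at least $N/2$ particles are not alone. Then (3.3) gives $2E_N\ge cN$. ∎

We shall also use, under either hypothesis,
$$E_j\le E_{j-1}+C\qquad(j\le N). \tag{3.4}$$
To see this, multiply the ground state of $j-1$ particles by $\phi(x_j)$, and note that $N\|\phi\|_{L^\infty}^2\|v_M\|_{L^1}\le C$.

**Lemma 5.** For every $m\ge0$, $\mathbb ES^m\le(CM)^mm!$.

*Proof.* Put $g_i=\vartheta(x_i)^{1/2}S^{m/2}$. The ground state equation gives
$$\langle g_i\Psi,(H_N-E_N)g_i\Psi\rangle=\mathbb E|\nabla g_i|^2.$$
By (3.4), $H_N-E_N\ge-\Delta_i+U_i-C$. Sum over $i$ and use $|\nabla\vartheta|\le\vartheta\le1$. For $h=S^{m/2}\Psi$, the left side of (3.2) is then at most $C\,\mathbb ES^{m+1}+Cm^2\,\mathbb ES^m$.

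Take $K=K_0(m+1)$ with $K_0$ a large constant. We obtain $\mathbb ES^{m+1}\le CM(m+1)\mathbb ES^m$, and induction concludes. ∎

### 3.2. Proof of Theorem 3

Let $\psi_m^2$ be the $m$-particle marginal of $\Psi^2$. In (2.3), drop all interactions that involve the first $m$ paths, and integrate out the other paths. Their semigroup has norm $e^{-tE_{N-m}}$. By (3.4), the density of the first $m$ paths is therefore at most
$$e^{Cmt}\,\psi_m(\omega_0)\,\psi_m(\omega_t)\exp\Big(-\sum_{i\le m}\int_0^tV(\omega^i_s)ds\Big). \tag{3.5}$$
Taking $t=1$ and the marginal at time zero gives $\psi_m\le C^m(e^{\Delta-V})^{\otimes m}\psi_m$.

Under GP, Cauchy–Schwarz gives $\psi_m(x)\le C^m\prod_i\big[e^{2(\Delta-V)}(x_i,x_i)\big]^{1/2}$. Each factor decays faster than any power. Indeed, a Brownian bridge based at $x_i$ either travels a distance $|x_i|/2$, or stays where $V\ge c|x_i|^\kappa-C$.

Under TL, Jensen's inequality gives $\psi_m^2\le C^mp_1^{\otimes m}*\psi_m^2$. We now use $p_1\le C\vartheta$, Hölder's inequality, translation invariance and Lemma 5:
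$$\frac{N!}{(N-m)!}\psi_m^2\le C^m\,\mathbb ES^m\le(CM)^mm!.$$
In both cases the result follows from (3.5). ∎

## 4. The structure of the optimal control

From now on
$$\ell=N^{-2/7}\ \text{ under GP},\qquad\ell=M^{-1/5}\ \text{ under TL}.$$
In both cases $M\ell^3\ge1$. In Sections 4 and 5 we assume that $M$ is large.

Let $\eta_\ell$ be a smooth radial mollifier supported in the ball of radius $\ell/2$, and put $u=\eta_\ell*\eta_\ell$. Define
$$f_\ell(x)=f(Mx)+\frac aM\Big(u*\frac1{|\cdot|}\Big)(x),\qquad G=\nabla\log f_\ell,\qquad G_{ij}=G(x_i-x_j).$$
By Newton's theorem, $f_\ell=1$ for $|x|\ge\ell$. We have $c\le f_\ell\le C$ and $|G|\le CM^{-1}(|x|+M^{-1})^{-2}$. Hence
$$\|G\|_{L^1}\le\frac{C\ell}M,\qquad\|G\|_{L^2}^2\le\frac CM,\qquad\int|x||G|+\int|1-f_\ell|\le\frac{C\ell^2}M. \tag{4.1}$$
Also $|f_\ell-f(M\cdot)|\le C/(M\ell)$ and $|1-f_\ell|\le C/(M|x|)$. It follows that
$$\operatorname{div}G+|G|^2=\frac{\Delta f_\ell}{f_\ell}=\frac{v_M}2-\frac{4\pi a}Mu+\epsilon,\qquad\|\epsilon\|_{L^1}\le\frac C{M^2\ell}\le\frac{C\ell^2}M. \tag{4.2}$$
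Put
$$b=\nabla_1\log\Psi-\nabla\log\phi(x_1),\qquad b^\circ=b-\sum_{j\ge2}G_{1j},\qquad\sigma_N=\|b\|_2^2 .$$

**Theorem 6.** The following statements hold.

1. $\|b^\circ\|_2\le C\ell$.
2. As $M\to\infty$, we have $\sigma_N\to\sigma$ and $(N-1)\mathbb Ev_M(x_1-x_2)\to\bar\varrho\int vf^2$.
3. Under TL, the measure $\nu=M^{-1}\sum_i\delta_{x_i}-dx$ satisfies $\|(\eta_\ell*\nu)(0)\|_2\le C\ell$.

*Proof.* Integration by parts and (2.1) give
$$\sigma_N+\frac{N-1}2\mathbb Ev_M(x_1-x_2)=\frac{E_N}N-e_{\rm GP}-4\pi a\bar\varrho+8\pi a\,\mathbb E\varrho(x_1). \tag{4.3}$$
By the oddness of $G$, another integration by parts gives
$$-2\,\mathbb E[b\cdot G_{12}]=\mathbb E\operatorname{div}G(x_1-x_2)+\mathbb E\big[(\nabla\log\phi(x_1)-\nabla\log\phi(x_2))\cdot G_{12}\big].$$
By (2.2), (3.1) and (4.1), the last term is $O(\ell^2/N)$. Likewise,
$$N^2\,\mathbb E|G_{12}||G_{13}|\le C\ell^2. \tag{4.4}$$
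Expand the square in $\|b^\circ\|_2^2$ and use (4.2) and (4.3). The terms with $v_M$ cancel, and we obtain
$$\|b^\circ\|_2^2+4\pi a\,\mathcal Q=\frac{E_N}N-e_{\rm GP}+O(\ell^2), \tag{4.5}$$
where
$$\mathcal Q=\frac{N-1}M\mathbb Eu(x_1-x_2)-2\,\mathbb E\varrho(x_1)+\bar\varrho .$$
By Proposition 1, the right side of (4.5) is at most $C\ell^2$. It remains to bound $\mathcal Q$ from below.

Under TL we use Onsager's identity
$$\mathcal Q=\|(\eta_\ell*\nu)(0)\|_2^2-u(0)/M .$$
Since $u(0)/M\le C/(M\ell^3)=C\ell^2$, this proves statements 1 and 3. It also shows that $E_N/N\to4\pi a$.

Under GP we use an estimate in the style of [10]. Put
$$\tilde u(x,y)=u(x-y)-u*\phi^2(x)-u*\phi^2(y)+\int\phi^2\,(u*\phi^2),$$
and write $\tilde u_{ij}=\tilde u(x_i,x_j)$. Since $\|u*\phi^2-\phi^2\|_{L^\infty}\le C\ell^2$, we have $\mathcal Q=\langle\Psi,\tilde u_{12}\Psi\rangle+O(\ell^2)$. Note that
$$P_i\tilde u_{12}P_i=0,\qquad\|u_{12}^{1/2}P_i\|+\||\tilde u_{12}|^{1/2}P_i\|\le C\qquad(i=1,2).$$

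Insert $(P_1+R_1)(P_2+R_2)$ on both sides of $\tilde u_{12}$. Apart from $2\langle R_1R_2\Psi,\tilde u_{12}P_1P_2\Psi\rangle$, every nonzero term has a factor $R_i$ on each side. In those terms $\tilde u$ can be replaced by $u$ at a cost $O(1/N)$. The term $\langle R_1R_2\Psi,u_{12}R_1R_2\Psi\rangle$ is nonnegative. By Cauchy–Schwarz it absorbs the terms with three factors $R_i$, up to $O(1/N)$. The two exchange terms are $O(1/N)$.

By symmetry, the remaining term satisfies
$$|\langle R_1R_2\Psi,\tilde u_{12}P_1P_2\Psi\rangle|\le\frac{\|R_1\Psi\|}{N-1}\Big\|\sum_{j\ge2}R_j\tilde u_{1j}P_1P_j\Psi\Big\| .$$
In the square of the last norm, each diagonal term is at most $C\ell^{-3}$. Each off-diagonal term has the form
$$\langle\tilde u_{12}P_1P_2R_3\Psi,\ \tilde u_{13}P_1P_3R_2\Psi\rangle .$$
Its modulus is at most $\big\||\tilde u_{12}|^{1/2}P_2\,|\tilde u_{13}|^{1/2}P_1R_3\Psi\big\|^2\le C/N$. Thus $\mathcal Q\ge-C\ell^2-CN^{-1}\ell^{-3/2}\ge-C\ell^2$, which proves statement 1.

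For statement 2 we use the concavity argument of [15]. Replace $v$ by $\lambda v$. The functions $\lambda\mapsto E_N/N$ are concave and converge to $e_{\rm GP}$, so their derivatives at $\lambda=1$ converge. We have $8\pi\,\partial_\lambda a=\int vf^2$ and $\partial_ae_{\rm GP}=4\pi\bar\varrho$. This gives the limit of the interaction energy. Since $\mathbb E\varrho(x_1)\to\bar\varrho$, identity (4.3) gives $\sigma_N\to\sigma$. ∎

## 5. Convergence of the probability law on the path space

Let $\mathbb P_N^{(k)}$ be the law of the first $k$ particles. Let $\mathcal H_{k,T}$ be its relative entropy with respect to $\mathbb P_0^{\otimes k}$ on the time interval $[0,T]$.

**Theorem 7.** For all $1\le k\le N$ and $T>0$,
$$\Big|\mathcal H_{k,T}-\mathcal H_{k,0}-\sigma_NT\,\frac{k(k-1)}{N-1}\Big|\le CTk\Big(\ell^2+\ell\sqrt{k/N}\Big).$$
Under GP we have $\mathcal H_{k,0}\le CkN^{-3/4}$. Under TL we have $\mathcal H_{1,0}=0$.

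Thus, in the thermodynamic limit, one trajectory has entropy at most $CTM^{-2/5}$ relative to Brownian motion. The whole gas has entropy rate $\sigma+o(1)$ per particle.

### 5.1. Some consequences of Theorem 7

**Corollary 8.** Assume GP, fix $T>0$, and let $k=k_N\le N$.

1. We have $\mathcal H_{k,T}\le C(1+T)(kN^{-4/7}+k^2/N)$. In particular, $\mathcal H_{k,T}\to0$ for fixed $k$.
2. If $k/N^{3/7}\to\infty$, then $\mathcal H_{k,T}=(1+o(1))\,\sigma Tk^2/N$.
3. The following are equivalent: $k=o(\sqrt N)$; $\mathcal H_{k,T}\to0$; the total variation distance $d_{TV}(\mathbb P_N^{(k)},\mathbb P_0^{\otimes k})$ on $[0,T]$ tends to zero.

*Proof.* Statements 1 and 2 follow from Theorems 6 and 7. By Pinsker's inequality, it remains to show that $d_{TV}$ does not tend to zero unless $k=o(\sqrt N)$. Passing to subsequences and marginals, we may assume that $k/\sqrt N\to\alpha\in(0,\infty)$ and $T\le1$.

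Put $I_{ij}=\int_0^Tv_N(X^i_t-X^j_t)dt$ and $I=\sum_{i<j\le k}I_{ij}$. By Theorem 6, the mean of $I$ under $\mathbb P_N$ tends to $\frac12\alpha^2T\bar\varrho\int vf^2$. Under $\mathbb P_0^{\otimes k}$ it tends to the strictly larger number $\frac12\alpha^2T\bar\varrho\int v$.

The density bound of Theorem 3 also holds for $\mathbb P_0^{\otimes m}$, by (2.1) and the Feynman–Kac formula. Under either law, $I_{12}I_{13}$ and $I_{12}I_{34}$ therefore have mean $O(N^{-2})$. The mean of $I_{12}^2$ is at most
$$C\|v_N\|_{L^1}\int_0^1\|v_N*p_t\|_{L^\infty}dt\le C/N.$$
So $I$ has bounded second moments under both laws. The difference of its two means is then at most $C\,d_{TV}^{1/2}$, and $d_{TV}$ stays away from zero. ∎

### 5.2. Proof of Theorem 7

Let $\mathcal F_k$ be generated by the complete trajectories of the first $k$ particles. The main step shows that they carry almost no information about encounters with the other particles.

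**Lemma 9.** For all $k\le N$, $\big\|\mathbb E\big[\sum_{j>k}G_{1j}\,\big|\,\mathcal F_k\big]\big\|_2\le C\ell$.

*Proof.* Put $\tau=\ell^2$. For $j>k$, let $\mathcal G_j\supset\mathcal F_k$ be generated by everything except the path of particle $j$ during $(-\tau,\tau)$. On the torus, we also include the lifted displacement of that path.

By (2.3), given $\mathcal G_j$ this path is a Brownian bridge $\omega$ reweighted by $e^{-I_j}$, where
$$I_j=\int_{-\tau}^\tau\Big[V(\omega_t)+\sum_{l\ne j}v_M(\omega_t-X^l_t)\Big]dt .$$
Let $J_j$ be the mean of $I_j$ under the unweighted bridge. It is $\mathcal G_j$-measurable. By Jensen's inequality, the normalizing constant is at least $e^{-J_j}$.

*Particles with $J_j\le1$.* On this event,
$$\mathbb E\big[|G_{1j}|\,\big|\,\mathcal G_j\big]\le3g_j,\qquad g_j=(|G|*p_{\tau/2})(X^1_0-m_j),$$
where $m_j$ is the midpoint of $X^j_{-\tau}$ and $X^j_\tau$. Under $\mathsf W$ the midpoint has Lebesgue distribution. Hence (3.1) and (4.1) give
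$$\mathbb E\Big(\sum_jg_j\Big)^2\le CM\|G\|_{L^1}^2\tau^{-3/2}+CM^2\|G\|_{L^1}^2\le C\ell^2 .$$
Since $\mathcal F_k\subset\mathcal G_j$, this bounds the contribution of these particles.

*Particles with $J_j>1$.* By Jensen's inequality and (4.4), the squared norm of their contribution is at most
$$\mathbb E\sum_{j\ge2}|G_{1j}|^2J_j+C\ell^2 .$$
We apply (3.1) on $[-\tau,\tau]$ and split $J_j$ into three parts.

* The particles $l\ne1,j$ give a factor $CM\tau\|v_M\|_{L^1}\le C\tau$, after integration over their paths.
* For $l=1$, fix the path of particle $1$ and the point $X^j_0$. Average over the two increments of particle $j$ under $\mathsf W$. At each time the resampled bridge is then Gaussian, with covariance between $\tau$ and $C\tau$ times the identity. This gives a factor $C\tau^{-1/2}\|v_M\|_{L^1}\le C/(M\ell)$.
* The same average bounds the part containing $V$ by $C\tau(1+|X^j_0|)^\kappa$. The weight $w$ absorbs this growth, because $|X^j_0-X^1_0|\le\ell$ on the support of $G_{1j}$.

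The total is at most $CM\|G\|_{L^2}^2(\tau+1/(M\ell))\le C\ell^2$. ∎

**Lemma 10.** Under GP, $\mathcal H_{k,0}\le CkN^{-3/4}$.

*Proof.* By exchangeability and superadditivity of entropy, $\mathcal H_{k,0}\le\frac kN\mathcal H_{N,0}$. We use tensorization of entropy and Rothaus' inequality $\operatorname{Ent}(h^2)\le\operatorname{Ent}((h-\bar h)^2)+2\operatorname{Var}h$; see [4]. With $\chi=R_1\Psi$, they give
$$\frac{\mathcal H_{N,0}}N\le\int\chi^2\log\frac{\chi^2}{\int\chi^2dx_1}+\int\chi^2|\log\phi^2(x_1)|+2\|\chi\|^2 .$$

By the Euclidean logarithmic Sobolev inequality [14, Theorem 8.14], the first term is at most $N^{-1}\|\nabla_1\chi\|^2+C\|\chi\|^2\log N$. This is $O(N^{-1}\log N)$.

By (2.2), $|\log\phi|$ grows polynomially. All moments of $x_1$ under $\chi^2$ are bounded, by Theorem 3. Hölder's inequality therefore bounds the second term by $C\|\chi\|^{3/2}\le CN^{-3/4}$. ∎

*Proof of Theorem 7.* In the filtration of the first $k$ particles, their drift is the conditional expectation of the full drift. Girsanov's formula under a finite entropy condition [13] gives
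$$\mathcal H_{k,T}=\mathcal H_{k,0}+k\int_0^T\|\hat b_t\|_2^2\,dt,\qquad\hat b_t=\mathbb E\big[b(X_t)\,\big|\,X^i_s:\ i\le k,\ 0\le s\le t\big].$$
By stationarity, Theorem 6 and Lemma 9,
$$\Big\|\hat b_t-\sum_{2\le j\le k}G(X^1_t-X^j_t)\Big\|_2\le C\ell .$$
By (4.4), the sum has norm $\sqrt{k-1}\,\|G_{12}\|_2+O(\ell)$. The case $k=N$ gives $\sqrt{N-1}\,\|G_{12}\|_2=\sqrt{\sigma_N}+O(\ell)$. Therefore
$$\|\hat b_t\|_2=\sqrt{\sigma_N(k-1)/(N-1)}+O(\ell).$$
Squaring gives the main estimate. The bounds at time zero are Lemma 10 and translation invariance. ∎

## 6. Self-diffusion in the thermodynamic limit

In this section we assume TL, allow every $M\ge1$, and lift the paths to $\mathbb R^3$. Let $e$ be a coordinate vector. A small entropy rate does not control the diffusion coefficient, so a further argument is needed.

**Theorem 11.** The limit
$$D=\lim_{t\to\infty}\frac1{2t}\,\mathbb E\big(e\cdot(X^1_t-X^1_0)\big)^2$$
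exists. There are $c,C,\gamma>0$ such that, for all $M\ge1$ and $L\ge L_0$,
$$\max\{c,\ 1-CM^{-\gamma}\}\le D\le1 .$$
Moreover, for every $t>0$,
$$2Dt\le\mathbb E\big(e\cdot(X^1_t-X^1_0)\big)^2\le2t,\qquad\mathbb E\sup_{s\le t}\big|X^1_s-X^1_0-\sqrt2\,W^1_s\big|^2\le C(1-D)t. \tag{6.1}$$

**Remark 12.** Replace $-\Delta_1$ by $(-i\nabla_1+\lambda e)^2$ in $H_N$. By second-order perturbation theory, the ground state energy becomes $E_N+D\lambda^2+o(\lambda^2)$. Hence $1/D$ is the effective mass, in units of the bare mass, of an impurity with the same mass and interactions as the gas. By Remark 2, this mass is bounded uniformly in the volume at every density. It equals $1+O(\rho^{\gamma/2})$ at low density $\rho$.

### 6.1. Some preliminary results

We begin with the corrector of [9]. Let $\mathcal L=\Delta+2\nabla\log\Psi\cdot\nabla$ on $\Lambda^N$. Let $F$ be the mean-zero solution of $\mathcal LF=-2e\cdot b$. It is smooth, translation invariant and symmetric in $x_2,\dots,x_N$. Put $\Phi=e\cdot x_1+F$, so that $\mathcal L\Phi=0$. Integration by parts gives
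$$D:=\mathbb E|\nabla\Phi|^2=\mathbb E[e\cdot\nabla_1\Phi]=1-\mathbb E|\nabla F|^2. \tag{6.2}$$

The increment $\xi_t=\Phi(X_t)-\Phi(X_0)$ is a martingale with $\mathbb E\xi_t^2=2Dt$. It is orthogonal to $F(X_0)$ and, by time reversal, to $F(X_t)$. Hence
$$\mathbb E\big(e\cdot(X^1_t-X^1_0)\big)^2=2Dt+\mathbb E\big(F(X_t)-F(X_0)\big)^2.$$
The last term is bounded in $t$, and it is at most $2t(1-D)$. This identifies $D$ and proves the first part of (6.1). The second part follows by writing $\int_0^s\mathcal LF\,dr$ as half the sum of a forward and a backward martingale [19], and applying Doob's inequality.

Let $\mathcal X\subset\mathbb R^3$ be the periodic set of all lifts of the particles. Let $\mathcal X'$ be the subset of lifts of particles $2,\dots,N$. For $y\in\mathcal X$ lying over $x_j$, put
$$\Phi(y)=e\cdot y+F(x_j;\text{the other particles}).$$
Let $\theta(z)=c_0e^{-|z|^{5/2}}$ have integral one, and put
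$$n(z)=\frac1M\sum_{y\in\mathcal X}\theta(z-y),\qquad n=n(0).$$

**Lemma 13.** For every finite $s\ge2$, we have $\|n\|_s+\|1/n\|_s\le C$ and $\|n-1\|_s\le C\ell^{1/s}$.

*Proof.* Lemma 5 bounds the positive moments. For the negative moments we estimate the probability of a hole.

Let $r_1\le r\le L/2$, with $r_1$ a large constant. Choose $0\le\chi\le1$ supported in $B(0,r)$, equal to $1$ on $B(0,3r/4)$, and with $|\nabla\chi|^2\le C\chi$. Put $\mathcal N=\sum_i\chi(x_i)$. For $0\le\lambda\le1$, let $\mathcal N_\lambda$ be the mean of $\mathcal N$ in the normalized state proportional to $e^{-\lambda\mathcal N/2}\Psi$. This state has energy at most $E_N+C\mathcal N_\lambda$.

Add $m=\lceil\delta Mr^3\rceil$ particles in a smooth orbital spread over $B(0,r/2)$. The variational principle gives
$$E_{N+m}\le E_N+C\mathcal N_\lambda+Cm\Big(r^{-2}+\frac{\mathcal N_\lambda+m}{Mr^3}\Big).$$
Averaging over subsystems of $j-1$ particles shows that $E_j/j$ is nondecreasing. So Lemma 4 gives $E_{N+m}\ge E_N+cm$. Choosing $\delta$ small and then $r_1$ large, we obtain $\mathcal N_\lambda\ge cMr^3$. Integration in $\lambda$ gives $\mathbb Ee^{-\mathcal N}\le e^{-cMr^3}$.

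By Markov's inequality, and by periodicity when $r>L/2$,
$$\mathbb P_N\big(\#(\mathcal X\cap B(0,r))<cMr^3\big)\le Ce^{-cr^3}\qquad(r\ge1).$$
Outside this event, $n\ge ce^{-r^{5/2}}$. Since $5/2<3$, all negative moments are bounded.

Finally, $n-1=(\theta*\nu)(0)$ and $|\theta-\theta*\eta_\ell|\le C\ell e^{-|z|}$. Theorem 6(3) gives $\|n-1\|_2\le C\ell$. Cauchy–Schwarz and the moment bounds extend this to the stated estimate. ∎

The next lemma is the local Poincaré inequality.

**Lemma 14.** For $1\le q<2$ and $r\ge1$,
$$\mathbb E\sum_{y\in\mathcal X',\ |y-x_1|\le r}|\Phi(y)-\Phi(x_1)|^q\le CMe^{Cr^2}D^{q/2}.$$

*Proof.* Let $N_r$ be the number of terms in the sum. By (3.1), $\|N_r\|_s\le CMr^3$ for every finite $s$. Fix $\tau\le1$, to be chosen depending on $q$.

Consider a term $y=x_2$. Let $y_1,y_2$ be the positions at time $\tau$ of the lifted paths starting at $x_1,x_2$. Let $\Phi^\tau$ be the function $\Phi$ for the configuration at time $\tau$. Then
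$$|\Phi(x_2)-\Phi(x_1)|\le|\Phi^\tau(y_2)-\Phi(x_2)|+|\Phi^\tau(y_2)-\Phi(x_1)| .$$
By exchangeability, the sum of the $q$-th powers of the first terms has mean $\mathbb E[N_r|\xi_\tau|^q]$. Hölder's inequality bounds this by $CMr^3D^{q/2}$.

For the second term, condition on $x_1,x_2$ and on the other paths. By (2.3), the density of $(y_1,y_2)$ is proportional to
$$p_\tau(x_1-y_1)\,p_\tau(x_2-y_2)\,z(y_1,y_2)\,\Psi(y_1,y_2,X^3_\tau,\dots,X^N_\tau).$$
Here $p_\tau$ is the Euclidean kernel, and $z\le1$ is the mean interaction weight of the two bridges. Interchange $y_1$ and $y_2$ and use the symmetry of $\Psi$. The sum of the second terms then has mean $\mathbb E[|\xi_\tau|^q\sum_y\mathcal R_y]$, where $\mathcal R_y$ is the ratio of the interchanged density to the original one.

The Gaussian part of this ratio is $\exp(-(x_1-x_2)\cdot(y_1-y_2)/2\tau)$. Jensen's inequality for $z$ therefore gives
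$$\mathcal R_y\le\exp\Big(\frac r{2\tau}\big(|y_1-x_1|+|y_2-x_2|\big)+J_0+\sum_{l\ge3}J_l\Big).$$
Here $J_0$ is the mean mutual interaction of the two unweighted bridges, and $J_l$ is their mean interaction with path $l$.

We have $\|v_M*p_t\|_{L^\infty}\le C\min(M^2,M^{-1}t^{-3/2})$ for $t\le1$. Hence $J_0,J_l\le C$ for all paths. Also $\int J_l\,d\mathsf W(\omega^l)=2\tau\|v_M\|_{L^1}\le C\tau/M$.

Put $s=2/(2-q)$. Then $e^{2sJ_l}\le1+C_sJ_l$. Expanding the product over $l$ and applying (3.1) gives
$$\mathbb E\sum_y\mathcal R_y^{2s}\le CMr^3e^{C_sr^2/\tau}\sum_{m\ge0}\frac{(m+2)!}{m!}(C_s\tau)^m .$$
Choose $\tau$ so that the series converges. Since $(\sum_y\mathcal R_y)^s\le N_r^{s-1/2}(\sum_y\mathcal R_y^{2s})^{1/2}$, we obtain $\|\sum_y\mathcal R_y\|_s\le CMe^{Cr^2}$. Hölder's inequality and $\|\xi_\tau\|_2^2=2D\tau$ conclude the proof. ∎

By Hölder's inequality with a slightly larger exponent, Lemma 14 has the following consequence. If $0\le K(z)\le Ce^{-c|z|^{5/2}}$, then
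$$\Big\|\frac1M\sum_{y\in\mathcal X'}K(x_1-y)\,|\Phi(y)-\Phi(x_1)|\Big\|_q\le C\sqrt D\qquad(q<2). \tag{6.3}$$

### 6.2. Proof of Theorem 11

*Positivity.* Define the local average
$$\bar\Phi(z)=\frac1{Mn(z)}\sum_{y\in\mathcal X}\theta(z-y)\Phi(y).$$
The function $\bar\Phi(z)-e\cdot z$ is periodic, and the law of $\nabla\bar\Phi(z)$ does not depend on $z$. Hence
$$\mathbb E[e\cdot\nabla\bar\Phi(0)]=1. \tag{6.4}$$
Differentiation gives
$$n(z)^2\nabla\bar\Phi(z)=\frac1{M^2}\sum_{y,y'\in\mathcal X}\theta(z-y)\nabla\theta(z-y')\big(\Phi(y')-\Phi(y)\big). \tag{6.5}$$

Put $\tilde\theta=\theta+|\nabla\theta|$, so that $\tilde\theta*\tilde\theta\le Ce^{-c|z|^{5/2}}$. Averaging over $z$ and applying Lemma 14, we get for $q'<2$
$$\mathbb E\,\frac1{M^2}\sum_{y,y'}\tilde\theta(y)\tilde\theta(y')|\Phi(y')-\Phi(y)|^{q'}\le C(\sqrt D+e^{-L})^{q'} .$$
The term $e^{-L}$ accounts for pairs of lifts of the same particle. Hölder's inequality, Lemma 5 and Lemma 13 now give
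$$\|\nabla\bar\Phi(0)\|_q\le C(\sqrt D+e^{-L})\qquad(q<2). \tag{6.6}$$
Together with (6.4), this proves $D\ge c$ when $L_0$ is large.

*The dilute limit.* We may assume that $M$ is large. Put $\Theta=\theta*\theta$ and
$$Y=\frac1M\sum_{y\in\mathcal X'}\Theta(x_1-y)\big(\Phi(y)-\Phi(x_1)\big),\qquad n_1=\frac1M\sum_{y\in\mathcal X'}\Theta(x_1-y).$$
The function $Y$ is periodic, and
$$\nabla_1Y=\frac1M\sum_{y\in\mathcal X'}\nabla\Theta(x_1-y)\big(\Phi(y)-\Phi(x_1)\big)-n_1\nabla_1\Phi+\frac1M\sum_{y\in\mathcal X'}\Theta(x_1-y)\nabla_1\Phi(y).$$
We treat the three terms in turn.

* Averaging (6.5) over $z$ shows that the first term has mean $\mathbb E[n^2\nabla\bar\Phi(0)]+O(1/M)$. By (6.4), (6.6) and Lemma 13, its component along $e$ has mean $1+O(M^{-\gamma})$.
* We have $n_1=(\theta*n(\cdot))(x_1)+O(1/M)$. Jensen's inequality and translation invariance give $\mathbb E(n_1-1)^2\le C\,\mathbb E[n(n-1)^2]+CM^{-2}$. By (6.2) and Lemma 13, the component along $e$ of the second term has mean $-D+O(M^{-\gamma})$.
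* By exchangeability, $\sum_{j\ge2}\mathbb E|\nabla_1\Phi(x_j)|^2=\sum_{j\ge2}\mathbb E|\nabla_jF|^2\le1$. Cauchy–Schwarz bounds the $L^q$ norm of the third term by $CM^{-1/2}$, for $q<2$.

Here $\gamma>0$ is a numerical constant, which may decrease from line to line. Using (6.3) as well, we obtain
$$\mathbb E[e\cdot\nabla_1Y]=1-D+O(M^{-\gamma}),\qquad\|Y\|_q+\|\nabla_1Y\|_q\le C\quad(q<2). \tag{6.7}$$

It remains to show that $\mathbb E\nabla_1Y$ is small. Put $Z=\prod_{j\ge2}f_\ell(x_1-x_j)^{-2}$. Then $\nabla_1\log(Z\Psi^2)=2b^\circ$, so integration by parts gives
$$\mathbb E\nabla_1Y=\mathbb E[(1-Z)\nabla_1Y]-2\,\mathbb E[ZYb^\circ]. \tag{6.8}$$
For fixed $s\ge1$, we have
$$|Z-1|^s\le\prod_j\big(1+C_s|1-f_\ell(x_1-x_j)|\big)-1.$$
By (3.1) and (4.1),
$$\mathbb E|Z-1|^s\le\sum_{m\ge1}(m+1)(C_s\ell^2)^m\le C\ell^2. \tag{6.9}$$

We also need $b^\circ$ to be small in some $L^s$ with $s>2$. The operators $-\Delta_1$ and $H_{N-1}-E_{N-1}$, the latter acting on $x_2,\dots,x_N$, are nonnegative and commute. Their sum maps $\Psi$ to $(E_N-E_{N-1}-U_1)\Psi$. By (3.1) and (3.4),
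$$\|\Delta_1\Psi\|_{L^2}\le C+\|U_1\|_2\le CM.$$
As in [17], integration by parts gives
$$\int\frac{|\nabla_1\Psi|^4}{\Psi^2}=\int\frac{\operatorname{div}_1(|\nabla_1\Psi|^2\nabla_1\Psi)}\Psi\le C\Big(\int\frac{|\nabla_1\Psi|^4}{\Psi^2}\Big)^{1/2}\|\Delta_1\Psi\|_{L^2}.$$
Thus $\|b\|_4\le CM^{1/2}$. By (3.1), the sum $\sum_jG_{1j}$ satisfies the same bound. Interpolating with $\|b^\circ\|_2\le CM^{-1/5}$ gives
$$\|b^\circ\|_{20/9}\le CM^{-3/50}.$$

Apply Hölder's inequality to (6.8), using this bound, (6.7) and (6.9). We obtain $|\mathbb E\nabla_1Y|\le CM^{-\gamma}$. Then (6.7) gives $1-D\le CM^{-\gamma}$. ∎

**Remark 15.** We do not expect the exponents $4/7$, $2/5$ and $\gamma$ to be optimal. In particular, Corollary 8 does not give the leading term of the entropy for bounded $k$. The proofs use that $v$ is bounded, so hard spheres are not covered.
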